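\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremG}{Theorem \ref{thm:main}G}
\newtheorem*{corollaryG}{Corollary \ref{cor:bgks}G}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\intercal}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bM}{\boldsymbol{M}}
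\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\title{Overlaps under Real Ginibre and Absolutely Continuous Perturbations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banks, Garza-Vargas, Kulkarni and Srivastava proved that if a real matrix is perturbed by independent real noise of bounded density, then with high probability its eigenvalue and eigenvector condition numbers are polynomially bounded. We give a short, elementary proof of their theorem, in both its general and its Gaussian form. The exponents improve as well. For instance, if $\|A\|\le 1$, $\gamma\in(0,1)$ and $G_n$ is a normalized real Ginibre matrix, their bound $O(n^3/\gamma^{3/2})$ on the eigenvector condition number of $A+\gamma G_n$ becomes $O\big(n^{3/2}\gamma^{-1}\sqrt{\log(n/\gamma)}\big)$.

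The proof uses no estimates on small singular values or eigenvalue gaps. Instead of measuring a column of the resolvent by its length, we measure it by the area spanned by its real and imaginary parts. The tail of this area can be read off from a single row of the matrix, and the resulting bound is uniform up to the real axis.
\end{abstract}

\section{Introduction}

Let $X$ be an $n\times n$ matrix with distinct eigenvalues, and write
\begin{equation}\label{eq:spectral}
X=\sum_{i=1}^n\lambda_i v_iw_i^*,\qquad \|v_i\|=1,\quad w_i^*v_j=\delta_{ij}.
\end{equation}
The sensitivity of $\lambda_i$ to perturbations is measured by its \emph{eigenvalue condition number} $\kappa(\lambda_i):=\|w_i\|\ge 1$, whose square is called the diagonal \emph{overlap}. The \emph{eigenvector condition number} $\kappa_V(X)$ is the infimum of $\|V\|\|V^{-1}\|$ over all $V$ that diagonalize $X$. These quantities can be arbitrarily large. The main theorem of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} says that, for real matrices, a small \emph{real} random perturbation is enough to make all of them polynomially bounded. The purpose of this paper is to give a simple proof of that theorem.

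The established route passes through the pseudospectrum $\{z:\|(z-X)^{-1}\|\ge 1/\eps\}$, which for small $\eps$ is roughly a union of disks of radii $\kappa(\lambda_i)\eps$. To bound its area, one shows that a given $z$ belongs to it with probability $O(\eps^2)$. Real noise creates two difficulties. First, an $\eps^2$ bound is harder to prove, since the noise need not spread out in two directions of the complex plane. Second, the bound carries a factor $1/|\Im z|$, which is not integrable. Eigenvalues close to the real axis must then be excluded by a separate argument, based on the second smallest singular value of $z-X$.

Both difficulties disappear if the norm of the resolvent is replaced by the \emph{area} of the parallelogram spanned by the real and imaginary parts of one of its columns. This area is exactly the Jacobian that governs how real noise spreads in $\C$, so it obeys an $\eps^2$ tail bound with no dependence on $z$. Letting $\eps\to 0$ gives
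\begin{equation}\label{eq:introkey}
\E\sum_{\lambda_i\in\Omega}\kappa(\lambda_i)^2\,s_i\le 2n\rho^2\,\leb(\Omega)\qquad\text{for }\Omega\subset\C\setminus\R,
\end{equation}
where $\rho$ controls the density of the noise and
\[
s_i:=\operatorname{dist}(v_i,\C\overline{v_i})
\]
is the sine of the angle between $v_i$ and its conjugate. Since $\overline{v_i}$ is an eigenvector too, there are two deterministic lower bounds:
\[
s_i\ge |\Im\lambda_i|/\|X\|\qquad\text{and}\qquad s_i\ge 1/\kappa(\lambda_i).
\]
With the first, \eqref{eq:introkey} bounds the overlaps outside a thin strip around $\R$. With the second, the same inequality \eqref{eq:introkey} shows that the strip is unlikely to contain any nonreal eigenvalue. Real eigenvalues are handled by the same lemmas, with length in place of area.

\subsection{Results and Organization}

\emph{Notation.} Random objects are set in boldface, $\|\cdot\|$ is the Euclidean or operator norm, and $e_1,\dots,e_n$ is the standard basis. The matrix $A\in\R^{n\times n}$ is deterministic and $\gamma>0$. As in \cite{BGKS}, $\bM_n$ is a real $n\times n$ matrix with independent entries of density at most $\sqrt nK$, and $\bG_n$ has i.i.d.\ $N(0,1/n)$ entries. The eigenvalues of a random matrix $\bX$ are $\blambda_1,\dots,\blambda_n$.

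We need only the following property of these models.

\begin{assumption}\label{ass}
The rows $\bx_1,\dots,\bx_n\in\R^n$ of $\bX$ are independent and absolutely continuous. For $d\in\{1,2\}$ and every $B\in\R^{d\times n}$ of rank $d$, each $B\bx_j$ has density at most $\rho^d/\sqrt{\det BB^\T}$.
\end{assumption}

It holds for $A+\gamma\bM_n$ with $\rho=nK/\gamma$, and for $A+\gamma\bG_n$ with $\rho=\sqrt{n/2\pi}/\gamma$ (Observation \ref{obs:models}). Each result below is followed by its Gaussian counterpart.

\begin{theorem}[Condition Numbers]\label{thm:main}
Let $\bX$ satisfy Assumption \ref{ass}, let $L>0$, and let $\eps_1,\eps_2\in(0,1)$. With probability at least $1-2\eps_1-4n\rho^2L^2\eps_2-\P[\|\bX\|>L]$,
\begin{gather*}
\sum_{\blambda_i\in\R}\kappa(\blambda_i)\le\frac{2n\rho L}{\eps_1},\qquad
\sum_{\blambda_i\notin\R}\kappa(\blambda_i)^2\le\frac{8n\rho^2L^2\log(1/\eps_2)}{\eps_1},\\
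\kappa_V(\bX)\le\frac{n\rho L}{\eps_1}\Big(2+3\sqrt{\log(1/\eps_2)}\Big).
\end{gather*}
\end{theorem}

\begin{theoremG}[Condition Numbers: Gaussian]
Let $\bX=A+\gamma\bG_n$, let $L\ge\|A\|+4\gamma$, put $\beta:=nL/\gamma$, and let $\eps_1,\eps_2\in(0,1)$. With probability at least $1-2\eps_1-\frac2\pi\beta^2\eps_2-e^{-2n}$,
\[
\sum_{\blambda_i\in\R}\kappa(\blambda_i)\le\frac{\beta}{\eps_1},\qquad
\sum_{\blambda_i\notin\R}\kappa(\blambda_i)^2\le\frac{4\beta^2\log(1/\eps_2)}{\pi\eps_1},\qquad
\kappa_V(\bX)\le\frac{\beta}{\eps_1}\Big(1+2\sqrt{n\log(1/\eps_2)}\Big).
\]
\end{theoremG}

Substituting parameters yields the main result of \cite{BGKS}, which is Theorems 1.7 and 1.7G in the May 2020 arXiv version. We obtain an explicit value for their universal constants, and we do not need their lower bounds on $n$ or their upper bounds $\gamma<K$ and $\gamma<1$.

\begin{corollary}[{\cite[Theorem 1.7]{BGKS}}]\label{cor:bgks}
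Let $\bX=A+\gamma\bM_n$, let $R>\E\|\gamma\bM_n\|$, and suppose that $b:=K(\|A\|+R)/\gamma>1$. For all $\eps_1,\eps_2>0$, with probability at least
\[
1-2\eps_1-16\,\frac{R(\|A\|+R)^{3/5}K^{8/5}n^{14/5}\eps_2^{3/5}}{\gamma^{8/5}}-2\P[\gamma\|\bM_n\|>R],
\]
we have
\[
\sum_{\blambda_i\in\R}\kappa(\blambda_i)\le\frac{16n^2b}{\eps_1},\qquad
\sum_{\blambda_i\notin\R}\kappa(\blambda_i)^2\le\frac{16n^5b^3\log(1/\eps_2)}{\eps_1},\qquad
\kappa_V(\bX)\le\frac{16n^3b^{3/2}\sqrt{\log(1/\eps_2)}}{\eps_1}.
\]
\end{corollary}

\begin{corollaryG}[{\cite[Theorem 1.7G]{BGKS}}]
Let $\bX=A+\gamma\bG_n$ and suppose that $a:=\|A\|/\gamma>1$. For all $\eps_1,\eps_2>0$, with probability at least $1-2\eps_1-30(na)^{8/5}\eps_2^{3/5}-2e^{-2n}$,
\[
\sum_{\blambda_i\in\R}\kappa(\blambda_i)\le\frac{5na}{\eps_1},\quad
\sum_{\blambda_i\notin\R}\kappa(\blambda_i)^2\le\frac{1000n^5a^3\log(1/\eps_2)}{\eps_1},\quad
\kappa_V(\bX)\le\frac{1000n^3a^{3/2}\sqrt{\log(1/\eps_2)}}{\eps_1}.
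\]
\end{corollaryG}

The only random matrix result we quote in the proofs is the standard tail bound \eqref{eq:norm} for $\|\bG_n\|$, and it enters only in the Gaussian statements. The singular value and minimum gap theorems of \cite{BGKS} are neither used nor reproved.

Section \ref{sec:anti} contains the tail bound for a column of the resolvent. Section \ref{sec:bounds} converts it into the results above, and Section \ref{sec:questions} lists two questions.

\subsection{Related Work}

\paragraph{Eigenvalue and Eigenvector Condition Numbers.}
Davies \cite{Dav} proposed regularizing a matrix by a small perturbation before diagonalizing it. For complex Ginibre noise, Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} proved $\kappa_V=O(n^{3/2}/\gamma)$ using the limiting area of the pseudospectrum; see also \cite[Section 3.6]{BD}. Lemma \ref{lem:limit} and its combination with Fatou's lemma are adapted from their argument.

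For real noise, the proof in \cite{BGKS} rests on restricted invertibility, anticoncentration of quadratic forms, tail bounds for the two smallest singular values, and a net argument. Its Gaussian case also uses \'Sniady's comparison theorem. Independently, Jain, Sah and Sawhney \cite{JSS} proved $\kappa_V=O(n^2\gamma^{-1}\sqrt{\log(n/\gamma)})$ for i.i.d.\ subgaussian noise of bounded density. They combine a least singular value estimate, a minimum gap estimate and a bootstrapping scheme, which was later adapted to sparse complex noise in \cite{SSZ}. Overlap bounds with nearly optimal dependence on $n$ are due to Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} for the real Ginibre ensemble, and to Erd\H{o}s and Ji \cite{EJ} for general entries. Both works go through fine estimates on small singular values. Colbrook \cite{Col} recently gave a deterministic construction of a complex regularizing perturbation.

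\paragraph{Real Matrices with Complex Shifts.}
The closest antecedent of our argument is the least singular value estimate of \cite{JSS}, which builds on Ge \cite{Ge} and on Rudelson and Vershynin \cite{RV16}. Exposing one row and testing it against a vector annihilated by the other rows is standard. The role of the area spanned by the real and imaginary parts of that vector comes from these works, as does the idea of bounding it below in terms of $|\Im z|$. We depart from them by keeping the area as a weight until after the limit $\eps\to0$. At that point the bound $s_i\ge1/\kappa(\lambda_i)$ becomes available, and it takes the place of the gap estimates.

\paragraph{Spectral Averaging.}
Proposition \ref{prop:average} is an inequality of Kac--Rice type, and a non-Hermitian relative of Wegner's estimate \cite{Weg}. Its real Gaussian consequence \eqref{eq:gauss} is \cite[Proposition 6.3]{BGKS}. Our derivation of that bound uses a Gaussian test vector, a device taken from Sankar, Spielman and Teng \cite{SST}.

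\subsection{Probabilistic Preliminaries}

Under Assumption \ref{ass} the eigenvalues of $\bX$ are almost surely distinct, because $\bX$ has a density and the discriminant of its characteristic polynomial is a nonzero polynomial in the entries.

\begin{observation}\label{obs:models}
Assumption \ref{ass} holds for $A+\gamma\bM_n$ with $\rho=nK/\gamma$, and for $A+\gamma\bG_n$ with $\rho=\sqrt{n/2\pi}/\gamma$.
\end{observation}

\begin{proof}
By the Cauchy--Binet formula, $B$ has a $d\times d$ submatrix $B_S$ with $|\det B_S|\ge n^{-d/2}\sqrt{\det BB^\T}$. In the first model, conditionally on the coordinates of $\bx_j$ outside $S$, the density of $B\bx_j$ is at most $(\sqrt nK/\gamma)^d/|\det B_S|$. In the second, $B\bx_j$ is Gaussian with covariance $(\gamma^2/n)BB^\T$.
\end{proof}

\begin{remark}
If a random vector has independent coordinates with densities at most $1$, then its $d$-dimensional marginals have densities at most $2^{d/2}$ \cite{LPP}, a sharpening of \cite{RV15}. So one may even take $\rho=\sqrt{2n}K/\gamma$ for $A+\gamma\bM_n$, and Theorem \ref{thm:main} then bounds $\kappa_V$ with the same power $n^{3/2}$ as in the Gaussian case. We will not need this.
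\end{remark}

Finally, we recall from \cite[Theorem II.13]{DS} that
\begin{equation}\label{eq:norm}
\P[\|\bG_n\|\ge 2+t]\le e^{-nt^2/2}\qquad(t>0).
\end{equation}

\section{Anticoncentration}\label{sec:anti}

We treat the real line and the complex plane together. Let $(\F,d)$ be $(\R,1)$ or $(\C,2)$, and identify $\F$ with $\R^d$. Let $\omega_d$ be the Lebesgue measure of the unit ball of $\F$.

For $v\in\F^n$, let $B\in\R^{d\times n}$ be the matrix of the real linear map $x\mapsto v^\T x$ from $\R^n$ to $\F$, and put $J(v):=\sqrt{\det BB^\T}$. For $\F=\C$ the rows of $B$ are $\Re v$ and $\Im v$, so
\begin{equation}\label{eq:J}
J(v)=\begin{cases}\|v\|&\text{if }\F=\R,\\[2pt] \frac12\sqrt{\|v\|^4-|v^\T v|^2}&\text{if }\F=\C.\end{cases}
\end{equation}
In both cases $J$ is continuous and $J(cv)=|c|^dJ(v)$ for $c\in\F$. Assumption \ref{ass} says that $v^\T\bx_j$ has density at most $\rho^d/J(v)$ on $\F$ whenever $J(v)>0$.

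Fix an index $j$. For a real matrix $X$, our substitute for the pseudospectrum is
\[
\Gamma_\eps(X):=\Big\{z\in\F:\ z-X\text{ is invertible and }J\big((z-X)^{-1}e_j\big)\ge\eps^{-d}\Big\}.
\]

\begin{lemma}[Tail Bound for a Column of the Resolvent]\label{lem:tail}
Under Assumption \ref{ass}, for every $z\in\F$ and $\eps>0$,
\[
\P[z\in\Gamma_\eps(\bX)]\le\omega_d\,\rho^d\eps^d.
\]
\end{lemma}

\begin{proof}
Condition on all rows except the $j$th, and choose a nonzero $\nu\in\F^n$ annihilated by the corresponding $n-1$ rows of $z-\bX$. Then
\[
(z-\bX)\nu=\bzeta e_j,\qquad\text{where }\bzeta:=z\nu_j-\nu^\T\bx_j.
\]
If $z-\bX$ is invertible, then $\bzeta\ne0$ and $(z-\bX)^{-1}e_j=\nu/\bzeta$. So $z\in\Gamma_\eps(\bX)$ forces $0<|\bzeta|^d\le\eps^dJ(\nu)$. This is impossible if $J(\nu)=0$. Otherwise it confines $\bzeta$, whose density is at most $\rho^d/J(\nu)$, to a ball of measure $\omega_d\eps^dJ(\nu)$. The factors $J(\nu)$ cancel.
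\end{proof}

\section{Upper Bounds on the Eigenvalue Condition Numbers}\label{sec:bounds}

We need two deterministic facts. In both, $X$ is a real matrix with distinct eigenvalues, written as in \eqref{eq:spectral}, with $v_i$ and $w_i$ chosen real when $\lambda_i$ is real.

\begin{lemma}[Limiting Measure of $\Gamma_\eps$]\label{lem:limit}
For every open $\Omega\subset\F$,
\[
\sum_{\lambda_i\in\Omega}J(v_iw_i^*e_j)\le\liminf_{\eps\to0}\frac{\leb(\Gamma_\eps(X)\cap\Omega)}{\omega_d\eps^d}.
\]
\end{lemma}

\begin{proof}
Write $J_i:=J(v_iw_i^*e_j)$ for $\lambda_i\in\Omega$. Since $(z-X)^{-1}=\sum_k v_kw_k^*/(z-\lambda_k)$, the homogeneity and continuity of $J$ give
\[
|z-\lambda_i|^d\,J\big((z-X)^{-1}e_j\big)\longrightarrow J_i\qquad\text{as }z\to\lambda_i\text{ in }\F.
\]
Fix $c\in(0,1)$. For all small $\eps$, the punctured balls $\{z\in\F:0<|z-\lambda_i|^d<c\,\eps^dJ_i\}$ are therefore disjoint and contained in $\Gamma_\eps(X)\cap\Omega$. Their total measure is $c\,\omega_d\eps^d\sum_{\lambda_i\in\Omega}J_i$. Now let $c\to1$.
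\end{proof}

\begin{lemma}[Angle with the Conjugate]\label{lem:angle}
If $\lambda_i\notin\R$, then $s_i=\operatorname{dist}(v_i,\C\overline{v_i})$ satisfies
\[
\kappa(\lambda_i)\,s_i\ge1\qquad\text{and}\qquad\|X\|\,s_i\ge|\Im\lambda_i|.
\]
\end{lemma}

\begin{proof}
Choose $h=v_i-c\,\overline{v_i}$ with $\|h\|=s_i$. As $X$ is real, $\overline{v_i}$ is an eigenvector with eigenvalue $\overline{\lambda_i}\ne\lambda_i$, and in particular $w_i^*\overline{v_i}=0$. Hence
\[
w_i^*h=1\qquad\text{and}\qquad\big(X-\overline{\lambda_i}\big)h=\big(\lambda_i-\overline{\lambda_i}\big)v_i.
\]
Take norms, using $\|X-\overline{\lambda_i}\|\le2\|X\|$.
\end{proof}

\subsection{Bounds in Expectation}

\begin{proposition}\label{prop:average}
Under Assumption \ref{ass}, for every nonnegative Borel function $\phi$ on $\R$ or on $\C$ respectively,
\begin{align}
\E\sum_{\blambda_i\in\R}\phi(\blambda_i)\,\kappa(\blambda_i)&\le n\rho\int_\R\phi,\label{eq:real}\\
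\E\sum_{\blambda_i\notin\R}\phi(\blambda_i)\,\kappa(\blambda_i)^2\,\bs_i&\le2n\rho^2\int_\C\phi.\label{eq:complex}
\end{align}
If $\bX=A+\gamma\bG_n$, then \eqref{eq:real} improves to
\begin{equation}\label{eq:gauss}
\E\sum_{\blambda_i\in\R}\phi(\blambda_i)\,\kappa(\blambda_i)\le\frac n{2\gamma}\int_\R\phi.
\end{equation}
\end{proposition}

\begin{proof}
For open $\Omega\subset\F$, Lemma \ref{lem:limit}, the theorems of Fatou and Tonelli, and Lemma \ref{lem:tail} give
\[
\E\sum_{\blambda_i\in\Omega}J(\bv_i\bw_i^*e_j)\le\liminf_{\eps\to0}\int_\Omega\frac{\P[z\in\Gamma_\eps(\bX)]}{\omega_d\eps^d}\,dz\le\rho^d\,\leb(\Omega).
\]
The left side is a measure in $\Omega$, so by outer regularity of Lebesgue measure the bound extends to all Borel sets. By homogeneity of $J$, it follows that
\begin{equation}\label{eq:column}
\E\sum_{\blambda_i\in\F}\phi(\blambda_i)\,|\bw_i^*e_j|^d\,J(\bv_i)\le\rho^d\int_\F\phi.
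\end{equation}
Now sum over $j$. For $\F=\R$ we have $J(\bv_i)=1$ and $\sum_j|\bw_i^*e_j|\ge\kappa(\blambda_i)$, which gives \eqref{eq:real}. For $\F=\C$ we have $\sum_j|\bw_i^*e_j|^2=\kappa(\blambda_i)^2$. Also $\bs_i^2=1-|\bv_i^\T\bv_i|^2$ by Pythagoras, so $J(\bv_i)=\bs_i/2$ by \eqref{eq:J}. This gives \eqref{eq:complex}.

In the Gaussian case, $O^\T\bX O$ has the law of $O^\T AO+\gamma\bG_n$ for every orthogonal $O$. Applying \eqref{eq:column} to this matrix, with $Oe_j=u/\|u\|$, shows that for every nonzero $u\in\R^n$,
\[
\E\sum_{\blambda_i\in\R}\phi(\blambda_i)\,|\bw_i^*u|\le\rho\,\|u\|\int_\R\phi.
\]
Average over a standard Gaussian vector $u$. The mean of $|\bw_i^*u|$ is $\sqrt{2/\pi}\,\kappa(\blambda_i)$, and the mean of $\|u\|$ is at most $\sqrt n$. Since $\rho\sqrt{\pi n/2}=n/(2\gamma)$, we obtain \eqref{eq:gauss}.
\end{proof}

\subsection{Bounds with High Probability: Proofs of Theorems \ref{thm:main} and \ref{thm:main}G}

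\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the regions
\[
\Omega_{\rm near}:=\{|\Re z|\le L,\ 0<\Im z<\eps_2L\},\qquad
\Omega_{\rm far}:=\{|\Re z|\le L,\ \eps_2L\le|\Im z|\le L\},
\]
and the random variables
\[
\bS:=\sum_{\blambda_i\in[-L,L]}\kappa(\blambda_i),\qquad
\bN:=\#\{i:\blambda_i\in\Omega_{\rm near}\},\qquad
\bT:=\sum_{\blambda_i\in\Omega_{\rm far}}\frac{L}{|\Im\blambda_i|}\,\kappa(\blambda_i)^2\,\bs_i.
\]
By Lemma \ref{lem:angle}, every nonreal eigenvalue has $\kappa(\blambda_i)^2\bs_i\ge\kappa(\blambda_i)\ge1$. So Proposition \ref{prop:average} bounds all three expectations:
\begin{align*}
\E\bS&\le2n\rho L,\\
\E\bN&\le2n\rho^2\,\leb(\Omega_{\rm near})=4n\rho^2L^2\eps_2,\\
\E\bT&\le2n\rho^2\int_{\Omega_{\rm far}}\frac{L}{|\Im z|}\,dz=8n\rho^2L^2\log(1/\eps_2).
\end{align*}
By Markov's inequality, with the stated probability we have
\[
\|\bX\|\le L,\qquad\bN=0,\qquad\bS\le\frac{2n\rho L}{\eps_1},\qquad\bT\le\frac{8n\rho^2L^2\log(1/\eps_2)}{\eps_1}.
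\]
On this event the real eigenvalues lie in $[-L,L]$, which proves the first bound. The nonreal eigenvalues come in conjugate pairs, so they all lie in $\Omega_{\rm far}$. Each has $L\bs_i\ge|\Im\blambda_i|$ by Lemma \ref{lem:angle}. Therefore $\sum_{\blambda_i\notin\R}\kappa(\blambda_i)^2\le\bT$, which proves the second bound.

For the third we use a classical scaling of the eigenvectors \cite{Smi}. The matrix with columns $\kappa(\blambda_i)^{1/2}\bv_i$ diagonalizes $\bX$, and its inverse has rows $\kappa(\blambda_i)^{-1/2}\bw_i^*$. Both have squared Frobenius norm $\sum_i\kappa(\blambda_i)$. By Cauchy--Schwarz,
\[
\kappa_V(\bX)\le\sum_{i=1}^n\kappa(\blambda_i)\le\bS+\sqrt{n\bT},
\]
and the claim follows because $\eps_1<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}G]
Repeat the proof above. Now $n\rho^2L^2=\beta^2/(2\pi)$, inequality \eqref{eq:gauss} gives $\E\bS\le\beta$, and \eqref{eq:norm} gives $\P[\|\bX\|>L]\le e^{-2n}$.
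\end{proof}

\subsection{Proofs of Corollaries \ref{cor:bgks} and \ref{cor:bgks}G}

Only arithmetic remains. In both corollaries we may assume that the stated probability is positive, and in particular that $\eps_1<1$.

\begin{proof}[Proof of Corollary \ref{cor:bgks}]
A real random variable with density at most $\sqrt nK$ has mean absolute value at least $1/(4\sqrt nK)$. Since $R>\E\|\gamma\bM_n\|$, it follows that $KR/\gamma\ge1/(4\sqrt n)$. The error term involving $\eps_2$ therefore satisfies
\[
16\,\frac{KR}{\gamma}\,n^{14/5}(b\eps_2)^{3/5}\ge4q,\qquad\text{where }q:=(n^3b^2\eps_2^2)^{3/10}.
\]
So we may assume $q<1/4$, which forces $\log(1/\eps_2)\ge1$.

Apply Theorem \ref{thm:main} with $L=\|A\|+R$, with $\rho=nK/\gamma$, and with $\eps_2^2$ in place of $\eps_2$. As $\rho L=nb$, the failure probability is at most $2\eps_1+4q^{10/3}+\P[\gamma\|\bM_n\|>R]$, and $q^{10/3}\le q$. The three bounds obtained are at most
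\[
\frac{2n^2b}{\eps_1},\qquad\frac{16n^3b^2\log(1/\eps_2)}{\eps_1},\qquad\frac{7n^2b\sqrt{\log(1/\eps_2)}}{\eps_1}.
\]
Since $b>1$, these imply the stated ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bgks}G]
We may assume $q:=(na)^{8/5}\eps_2^{3/5}<1/30$, which forces $\log(1/\eps_2)\ge1$. Apply Theorem \ref{thm:main}G with $L=5\|A\|$, so that $\beta=5na$. Then
\[
\tfrac2\pi\beta^2\eps_2\le16(na)^2\eps_2\le16q^{5/3}\le30q,
\]
and the three bounds obtained are at most
\[
\frac{5na}{\eps_1},\qquad\frac{32n^2a^2\log(1/\eps_2)}{\eps_1},\qquad\frac{15n^{3/2}a\sqrt{\log(1/\eps_2)}}{\eps_1}.
\]
Since $a>1$, these imply the stated ones.
\end{proof}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:main}G matches the complex Ginibre bound of \cite{BKMS} up to a factor of $\sqrt{\log(n/\gamma)}$. This factor comes from integrating $1/|\Im z|$ over $\Omega_{\rm far}$.

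\begin{problem}
If $\|A\|\le1$ and $\gamma\in(0,1)$, is $\kappa_V(A+\gamma\bG_n)=O(n^{3/2}/\gamma)$ with probability $0.99$?
\end{problem}

Our proof uses Lemma \ref{lem:tail} for arbitrarily small $\eps$, so it says nothing about discrete noise, a case raised in \cite[Problem 7.1]{BGKS}. Is there a version of \eqref{eq:introkey} for Rademacher entries that holds outside an event of small probability?

\end{document}
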